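\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rhobar}{\ov{\rho}}
\newcommand{\chibar}{\ov{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ro}{R^{\mathrm{ord}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
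\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[Ordinary deformation rings without genericity]{Potentially crystalline deformation rings of ordinary representations, without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rhobar$ be an upper triangular mod $p$ representation of the Galois group of a $p$-adic field $K$. We consider its potentially crystalline lifts with regular weights and a principal series type matching its diagonal. We give explicit congruence conditions under which all such lifts are ordinary and the deformation ring is formally smooth. For $K=\Qp$ the conditions are optimal, for every dimension, prime, weight and principal series type. For $\GL_3$, weights $(0,1,2)$ and tame types they are optimal over every $K$; if moreover $K=\Qp$ and $p\geq 5$, we decide smoothness for each individual $\rhobar$.
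\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Potentially crystalline deformation rings are the main local input to modularity lifting theorems. The Breuil--M\'ezard conjecture expresses the multiplicity of their special fibers as a weighted count of Serre weights, and the simplest outcome is multiplicity one, when the ring is a power series ring. Levin and Morra \cite{LM} established this outcome for an upper triangular $\rhobar:G_{\Qp}\to\GL_3(\F)$ with inertial characters $\omega^{a_2+2},\omega^{a_1+1},\omega^{a_0}$, in weights $(0,1,2)$ and type $\bigoplus\widetilde\omega^{a_i}$. They assume that $a_1-a_0,\,a_2-a_1>3$, that $a_2-a_0<p-4$, and that the ring is non-zero. Here we look for the exact range in which such a statement holds.

Let $K/\Qp$ be finite, with ramification index $e$ and residue field $k$ of order $q=p^f$. Fix integers $h_{\kappa,0}<\dots<h_{\kappa,n-1}$ for each embedding $\kappa$ of $K$ in the coefficient field. Fix also a type $\tau=\tau_0\oplus\dots\oplus\tau_{n-1}$, where the $\tau_i$ are finite order characters of $I_K$ which extend to $G_K$. Put $\theta_i=\tau_i\prod_\kappa\chi_\kappa^{h_{\kappa,i}}$, where the $\chi_\kappa$ are the Lubin--Tate characters of $I_K$. We study representations
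\begin{equation}\label{shape}
\rhobar=\begin{pmatrix}\chibar_{n-1}&*&*\\&\ddots&*\\&&\chibar_0\end{pmatrix}:G_K\to\GL_n(\F),\qquad \chibar_i|_{I_K}=\ov\theta_i,
\end{equation}
and the framed potentially crystalline deformation ring $R$ of $\rhobar$ of type $(h,\tau)$. A lift is \emph{ordinary} if it stabilizes a flag lifting the one in \eqref{shape}, with inertia acting on the graded pieces by $\theta_{n-1},\dots,\theta_0$. We call $\rhobar$ \emph{peu ramifi\'ee} if, for each $i$ with $\theta_{i+1}=\eps\theta_i$, the extension of $\chibar_i$ by $\chibar_{i+1}$ is peu ramifi\'ee (see \S\ref{notations}).

\begin{defi}\label{def:sep}
For $\sigma:k\hookrightarrow\F$, write $\ov\tau_i=\omega_\sigma^{a_{\sigma,i}}$ and $H_{\sigma,i}=\sum_\kappa p^{\nu(\kappa)}h_{\kappa,i}$, where $\ov\kappa=\sigma^{p^{\nu(\kappa)}}$ and $0\le\nu(\kappa)<f$. A pair $i<j$ is \emph{nested at $\sigma$} if
\[
a_{\sigma,i}-a_{\sigma,j}\equiv s\pmod{q-1}\quad\text{for some }1\le s\le H_{\sigma,j}-H_{\sigma,i}.
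\]
We say that $(h,\tau)$ is \emph{separated} if for all $0\le i_0<j_0\le n-1$ there are $\sigma$ and $i_0<\ell\le j_0$ such that no pair with $i_0\le i<\ell\le j\le j_0$ is nested at $\sigma$.
\end{defi}

In particular $(h,\tau)$ is separated as soon as there is \emph{one} embedding at which no pair is nested. For $f=1$ this is an equivalence.

\begin{theo}\label{theo1}
Let $K$, $p$, $n$ and $h$ be arbitrary. Suppose that $\tau$ is tame and $(h,\tau)$ is separated. Then every potentially crystalline lift of $\rhobar$ of type $(h,\tau)$ is ordinary. The ring $R$ is non-zero if and only if $\rhobar$ is peu ramifi\'ee, and it is then formally smooth of relative dimension $n^2+[K:\Qp]\,n(n-1)/2$.
\end{theo}

In the setting of \cite{LM} the hypothesis reads
\[
a_0-a_1\not\equiv1,\qquad a_1-a_2\not\equiv1,\qquad a_0-a_2\not\equiv1,2\pmod{p-1}.
\]
Over $\Qp$, Theorem \ref{theo1} misses exactly one further family, which is crystalline with weights of size up to about $p^2$. For an integer $m=m'p+m''$ with $0\le m''<p$, put $\mathrm{d}(m)=m'+m''$.

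\begin{theo}\label{theo2}
Let $p$ be any prime, and assume one of the following:
\begin{itemize}
\item[(I)] $K=\Qp$, with $n$, $h$ and $\tau$ arbitrary;
\item[(II)] $h_{\kappa,i}=i$ for all $\kappa$ and $i$, the type $\tau$ is tame, and either $n\le3$ or $f=1$.
\end{itemize}
Fix the characters $\chibar_i$. The following are equivalent:
\begin{itemize}
\item[(i)] $R$ is formally smooth for every peu ramifi\'ee $\rhobar$ as in \eqref{shape};
\item[(ii)] $R$ is formally smooth for $\rhobar=\bigoplus\chibar_i$;
\item[(iii)] either $\tau$ is a twist of a tame type and $(h,\tau)$ is separated; or $K=\Qp$, $\tau$ is scalar, and for all $i<j$ we have $\mathrm{d}(h_j-h_i)\le p-2$, with $\chibar_j\ne\omega\chibar_i$ whenever $h_j-h_i=p$.
\end{itemize}
\end{theo}

When (iii) fails, the answer depends on the extension classes. We determine it in the setting of \cite{LM}. Let $K=\Qp$, $L=\Qp(\mu_p)$, $h=(0,1,2)$ and $\tau_i=\widetilde\omega^{a_i}$, and write
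\begin{equation}\label{shape3}
\rhobar=\begin{pmatrix}\chibar_2&z&y\\0&\chibar_1&x\\0&0&\chibar_0\end{pmatrix}.
\end{equation}
We call an entry \emph{tame} if it vanishes on $I_L$. If $x$ or $z$ is tame, then $y|_{I_L}$ is a homomorphism. A peu ramifi\'ee $\rhobar$ is \emph{exceptional} if $x$ or $z$ is tame and $y|_{I_L}$ is tr\`es ramifi\'e. This forces $\chibar_2=\omega\chibar_0$.

\begin{theo}\label{theo3}
Let $p\ge5$ and let $a_0,a_1,a_2$ be any integers. Then $R\neq0$ if and only if $\rhobar$ can be put in the form \eqref{shape}, with the given $\theta_i$, so as to be peu ramifi\'ee. Suppose that it is in such a form. Then $R$ fails to be formally smooth if and only if $\rhobar$ is not exceptional and one of the following holds, with congruences modulo $p-1$:
\begin{itemize}
\item[(a)] $a_0-a_1\equiv1$ and $x$ is tame;
\item[(b)] $a_1-a_2\equiv1$ and $z$ is tame;
\item[(c)] $a_0-a_2\equiv2$ and $x,y,z$ are tame;
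\item[(d)] $a_0-a_2\equiv1$, $a_1\not\equiv a_0,a_2$, and $x$ or $z$ is tame.
\end{itemize}
\end{theo}

The theorem of \cite{LM} has been extended by Le, Le Hung, Levin and Morra: see \cite{LLLM1} for $\GL_3$ over unramified fields, \cite[Theorem 3.4.1]{LLL} for tame $\rhobar$ of any dimension, and \cite{LLLM2} for local models. The closest result for general $K$ is \cite[Theorem 4.1.1]{LLLM3}, in minimal weight, where $\tau$ is $\max\{(3n-7)e-(n-2),(2n-3)e\}$-generic. These works also cover many non-ordinary shapes, which we do not consider, but they need genericity at every embedding. Existence of lifts in the case of \cite{LM} was obtained by Gao, as reported there, and lifts of peu ramifi\'ee representations are constructed in \cite{GHLS}. For crystalline rings in small weight see \cite[\S2.4]{CHT} and \cite{Bar}. For $\GL_2(\Qp)$, Theorem \ref{theo2} can be deduced from the Breuil--M\'ezard conjecture (see \cite{Ki3,Pas}). Bartlett, Le Hung and Levin \cite{BLL} have recently proved that conjecture for $\GL_3$ in weights $(0,1,2)$ and all types. It is an identity of cycles, and does not by itself say at which $\rhobar$ the multiplicity is one.

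We use no explicit charts. The flag on $\rhobar$ filters the reduction of the Breuil--Kisin module of any lift, and the graded pieces give a new way of joining the end points of the arcs $[a_{\sigma,i},a_{\sigma,i}+H_{\sigma,i}]$ on a circle of length $q-1$. If the arcs are not nested, convexity shows that nothing can change. This is a variant of the classical optimality of monotone matchings in transport theory. It follows that the Newton and Hodge polygons of the lift coincide. In the opposite direction we reduce to $\GL_2$ and count Serre weights with a patching functor, in the manner of \cite{Ki3}.

\begin{rmk}
For $n\ge4$ and $f\ge2$ we do not know whether separatedness is necessary in minimal weight. The proof of Theorem \ref{theo2} shows only that (ii) fails, for tame $\tau$, if one pair is nested at every $\sigma$. We also have no analogue of Theorem \ref{theo3} for $n\ge4$.
\end{rmk}

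In \S\ref{sec:BK} we attach numerical invariants to a lift. In \S\ref{sec:ord} we prove that lifts of separated type are ordinary. In \S\ref{sec:mon} we use the full Galois action to treat large crystalline weights and non-separated types for $\GL_3$. The three theorems are proved in \S\ref{sec:rings}.

\subsection{Notations}\label{notations}
The coefficient field $E$ has ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$; we enlarge it freely. The cyclotomic character $\eps$ has weight $1$, and $\chi_\kappa=\kappa\circ\mathrm{Art}_K^{-1}$ has weight $1$ at $\kappa$ and $0$ elsewhere. Its reduction is the fundamental character $\omega_{\ov\kappa}$. For $K=\Qp$ we write $\omega=\ov\eps$. A tilde denotes a Teichm\"uller lift. Types are defined by the covariant Weil--Deligne representation. By \cite{Ki2}, $R$ is the reduced $\cO$-flat quotient of the framed deformation ring $R^\Box$ whose characteristic zero points are the potentially crystalline lifts of type $(h,\tau)$. If non-zero, it has the dimension given in Theorem \ref{theo1}. ``Formally smooth'' means a power series ring over $\cO$.

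For a finite unramified $\Zp[G_K]$-module $U$, Kummer theory and the valuation give a map $H^1(G_K,U(1))\to U\otimes(K^{\mathrm{ur}})^\times\to U$. The classes in its kernel are \emph{peu ramifi\'ees}; for profinite $U$ we pass to the limit. Under Tate duality the kernel is the annihilator of the unramified classes. It is therefore dual to $\Hom(I_K,U^\vee)^{G_K}$, and so is \emph{right exact in $U$}. If $U$ is an $\cO$-lattice, an extension is potentially crystalline exactly when its class is peu ramifi\'ee.

For $L=\Qp(\mu_p)$, a homomorphism $I_L\to\F$ is \emph{tr\`es ramifi\'e} if its Kummer class has non-zero valuation. By equivariance, an extension of $\chibar$ by $\chibar'$ can restrict to such a homomorphism only if $\chibar'=\omega\chibar$. Thus \eqref{shape3} is peu ramifi\'ee if and only if neither $x|_{I_L}$ nor $z|_{I_L}$ is tr\`es ramifi\'e. It follows that being exceptional does not depend on the basis adapted to the flag.

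\section{Integral $p$-adic Hodge theory}\label{sec:BK}

This section recalls what we need about Breuil--Kisin modules and defines the integers $r_i$ attached to a lift. Throughout \S\S\ref{sec:BK}--\ref{sec:mon} the type $\tau$ is tame, and we twist so that all $h_{\kappa,i}\ge0$. We let $\rho:G_K\to\GL_n(\cO)$ be a potentially crystalline lift of $\rhobar$ of type $(h,\tau)$, and put $T=\rho^\vee$.

Let $\pi$ be a uniformizer of $K$, let $L=K(\pi_L)$ with $\pi_L^{q-1}=\pi$, and let $\Delta=\mathrm{Gal}(L/K)$. Put $\fS=W(k)[[u]]$ and $v=u^{q-1}$. Let $\C$ be the completed algebraic closure of $K$. A system $\pi_L^\flat$ of $p$-power roots of $\pi_L$ embeds $\fS$ in $\Ainf=W(\cO_{\C^\flat})$ and defines Kummer towers $K_\infty\subset L_\infty$ with $\mathrm{Gal}(L_\infty/K_\infty)=\Delta$. If $\tau$ is trivial we may instead take $L=K$ and $v=u$. Put $\mu=[\underline\zeta]-1$ for a generator $\underline\zeta$ of $\Zp(1)$.

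Let $M(T)$ be the covariant \'etale $\varphi$-module of $T|_{G_{L_\infty}}$, with its action of $\Delta$. The functor $M$ is exact. A subscript $\sigma$ denotes the summand on which $W(k)$ acts through $\sigma$.

\begin{theo}\label{kisin}
There is a functorial $\varphi$- and $\Delta$-stable $\fS\otimes\cO$-lattice $\fM=\fM(T)$ in $M(T)$, with each $\fM_\sigma$ free of rank $n$ over $\cO[[u]]$, such that:
\begin{enumerate}
\item $(\fM/u\fM)[1/p]\cong D:=D_{\mathrm{cris}}(T[1/p]|_{G_L})$, compatibly with $\varphi$ and $\Delta$;
\item the matrix of $\varphi:\fM_{\sigma^p}\to\fM_\sigma$ becomes invertible after inverting the $v-\kappa(\pi)$ with $\ov\kappa=\sigma$, and its elementary divisors at each zero of $v-\kappa(\pi)$ have exponents $h_{\kappa,0},\dots,h_{\kappa,n-1}$;
\item inside $T\otimes W(\C^\flat)$ we have $(g-1)\fM\subset u\varphi^{-1}(\mu)\Ainf\otimes_\fS\fM$ for all $g\in G_L$.
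\end{enumerate}
\end{theo}

The construction, with (1) and (2), is due to Kisin \cite{Ki1}; the actions of $\cO$ and $\Delta$ come from the uniqueness of the lattice. Part (3) is due to Gee, Liu and Savitt \cite{GLS}. See \cite[\S2.1]{Bar} for the form used here.

Fix $\sigma$, drop it from the notation of Definition \ref{def:sep}, and put
\[
b_i=a_i+H_i,\qquad \Sigma_\ell=H_0+\dots+H_{\ell-1},
\]
so that $\ov\theta_i=\omega_\sigma^{b_i}$. By (2), applied to the $f$ factors of $\varphi^f$, the $\ell\times\ell$ minors of $\varphi^f$ on $\fM_\sigma$ are divisible by
\[
P_\ell=\prod_\kappa\bigl(v^{p^{\nu(\kappa)}}-\kappa(\pi)\bigr)^{h_{\kappa,0}+\dots+h_{\kappa,\ell-1}}\equiv v^{\Sigma_\ell}\pmod\varpi,
\]
and the determinant is $P_n$ times a unit.

The representation $\ov T$ has an increasing flag with graded pieces $\chibar_0^{-1},\dots,\chibar_{n-1}^{-1}$. It induces a flag of direct summands of $\ov\fM_\sigma=\fM_\sigma/\varpi$. Choose an adapted basis $\fe_0,\dots,\fe_{n-1}$ of $\Delta$-eigenvectors. The matrix $\ov\Phi$ of $\varphi^f$ is then upper triangular. Its diagonal entries are $\Delta$-invariant, so the $i$-th one is $v^{r_i}$ times a unit for some integer $r_i$. For a set $S$ of indices put $r(S)=\sum_{i\in S}r_i$.

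\begin{lem}\label{lem:r}
The group $\Delta$ acts on $\fe_i$ by $\omega_\sigma^{-(b_i-r_i)}$, and
\begin{gather}
r(S)\ge\Sigma_{|S|}\text{ for all $S$, with equality if }|S|=n,\label{major}\\
\{b_i-r_i\}_i=\{a_i\}_i\text{ as multisets modulo }N,\label{match}
\end{gather}
where $N=q-1$.
\end{lem}
\begin{proof}
The principal minors of $\ov\Phi$ give \eqref{major}. The $\varphi^f$-fixed vectors of the $i$-th graded piece are of the form $v^{-r_i/(q-1)}\fe_i$ times an element fixed by inertia. Since inertia acts on them by $\omega_\sigma^{-b_i}$, we get the first assertion. Then \eqref{match} follows from Theorem \ref{kisin}(1), because $\Delta$ acts on $D_\sigma$ by $\tau^\vee$.
\end{proof}

\section{Ordinary Breuil--Kisin modules}\label{sec:ord}

In this section we prove the following result.

\begin{theo}\label{thm:ord}
If $(h,\tau)$ is separated, then $\rho$ is ordinary.
\end{theo}

\subsection{Arcs on a circle}
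We first show that \eqref{major} and \eqref{match} leave no freedom across a cut which no nested pair crosses.

\begin{lem}\label{lem:arcs}
Let $N\ge1$. Let $a_i$, $r_i$ and $H_0<\dots<H_{n-1}$ be any integers satisfying \eqref{major} and \eqref{match}, with $b_i=a_i+H_i$. Let $0<\ell<n$, and suppose that $a_i-a_j\not\equiv1,\dots,H_j-H_i\pmod N$ whenever $i<\ell\le j$. Then $r_0+\dots+r_{\ell-1}=\Sigma_\ell$, and $\{b_i-r_i\}_{i<\ell}=\{a_i\}_{i<\ell}$ as multisets modulo $N$.
\end{lem}
\begin{proof}
Put $c=H_{\ell-1}+\frac12$. For $r\in\Z$, let $g_{i,r}$ be the function on $\mathbf R/N\Z$ obtained by summing the $N\Z$-translates of
\[
\mathbf 1_{(b_i-r+c,\,b_i]}\ \text{ if }r>c,\qquad-\mathbf 1_{(b_i,\,b_i-r+c]}\ \text{ if }r<c.
\]
It is a left continuous step function with integral $r-c$. It jumps by $+1$ at $b_i-r+c$ and by $-1$ at $b_i$. The functions $\sum_ig_{i,H_i}$ and $\sum_ig_{i,r_i}$ have the same jumps and the same integral, so they are equal. Call this function $g$, and let $g^+=\max(g,0)$.

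If $i<\ell\le j$, the images of $[b_i,a_i+c]$ and $(a_j+c,b_j]$ in $\mathbf R/N\Z$ are disjoint. Otherwise, after translating $a_j$ by a multiple of $N$, we would have $a_j<a_i$ and $b_i\le b_j$, that is, $1\le a_i-a_j\le H_j-H_i$. Therefore
\[
g^+=\sum_{j\ge\ell}g_{j,H_j},\qquad g(b_i)\le0\ \text{ for }i<\ell.
\]
Let $S=\{i:r_i>c\}$. Clearly $g^+\le\sum_{i\in S}g_{i,r_i}$. Integrating, and applying \eqref{major} to the complement of $S$, we get
\[
\sum_{j\ge\ell}(H_j-c)\le\sum_{i\in S}(r_i-c)\le\sum_{j\ge n-|S|}(H_j-c).
\]
The last sum is strictly smaller than the first unless $|S|=n-\ell$. So $|S|=n-\ell$ and equality holds. By left continuity $g^+=\sum_{i\in S}g_{i,r_i}$ everywhere. For $i\in S$ this gives $g(b_i)>0$, hence $i\ge\ell$. Thus $S=\{\ell,\dots,n-1\}$, and $\sum_{i<\ell}g_{i,r_i}=\sum_{i<\ell}g_{i,H_i}$. Compare integrals and jumps.
\end{proof}

\subsection{Lifting the flag}
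An equality in \eqref{major} produces a subrepresentation in characteristic zero. The \emph{jumps} of a subspace of $\ov T$ are the indices at which the induced flag has non-zero graded piece.

\begin{prop}\label{prop:split}
Suppose that $|S|=\ell$, with $0<\ell<n$, and $r(S)=\Sigma_\ell$. Then the $\ell$ smallest slopes of $D$ are strictly smaller than the others, and they cut out a saturated subrepresentation $T_\ell\subset T$. The weights of $T_\ell^\vee$ are the $h_{\kappa,i}$ with $i<\ell$, and the set of jumps of $\ov T_\ell$ is $S$. If $S=\{0,\dots,\ell-1\}$, the type of $T_\ell^\vee$ is $\bigoplus_{i<\ell}\widetilde\omega_\sigma^{\,b_i-r_i}$.
\end{prop}
\begin{proof}
The set $S$ is the only one of size $\ell$ with $r(S)=\Sigma_\ell$. Indeed, a second set $S'$ would give $r(S\cup S')+r(S\cap S')=2\Sigma_\ell$, contradicting \eqref{major} and the strict convexity of $\ell\mapsto\Sigma_\ell$.

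The integral matrix $P_\ell^{-1}\wedge^\ell\varphi^f$ is therefore triangular modulo $(\varpi,u)$, with exactly one non-zero diagonal entry. So $\wedge^\ell\varphi^f$ on $\wedge^\ell D_\sigma$ has one eigenvalue of valuation
\[
v_p(P_\ell(0))=\frac1e\sum_\kappa\sum_{i<\ell}h_{\kappa,i},
\]
and all its other eigenvalues have larger valuation. This gives the gap between slopes. Let $D_\ell\subset D$ be the part with the $\ell$ smallest slopes; it is stable under $\varphi$ and $\Delta$. Its Newton number is the least possible Hodge number of a submodule of rank $\ell$. By weak admissibility of $D$, the module $D_\ell$ is weakly admissible and carries the $\ell$ smallest weights at each $\kappa$. By \cite{CF} it corresponds to a subrepresentation of $T[1/p]$, whose intersection with $T$ is $T_\ell$.

The map $\ov\fM(T_\ell)_\sigma\to\ov\fM_\sigma$ is injective, because it is so after inverting $u$. Let $m=\sum_{S'}c_{S'}\fe_{S'}\in\wedge^\ell\ov\fM_\sigma$ generate the top exterior power of its image. Then $\varphi^f(m)$ is $v^{\Sigma_\ell}m$ times a unit. Order the subsets $S'$ by $\sum_{i\in S'}2^i$. The largest $S'$ with $c_{S'}\ne0$ is the set of jumps of $\ov T_\ell$, and comparing coefficients of $\fe_{S'}$ gives
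\[
(q-1)\ord_u(c_{S'})+r(S')\ord_u(v)=\Sigma_\ell\ord_u(v).
\]
Hence $S'=S$ and $c_S$ is a unit, so that the image of $\ov\fM(T_\ell)_\sigma$ is saturated. If $S=\{0,\dots,\ell-1\}$, this image is spanned by $\fe_0,\dots,\fe_{\ell-1}$, and Lemma \ref{lem:r} gives the type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
We use induction on $n$, the case $n=1$ being clear. Take $\sigma$ and $\ell$ as in Definition \ref{def:sep} for $(i_0,j_0)=(0,n-1)$. By Lemma \ref{lem:arcs} and Proposition \ref{prop:split}, $\rho$ has a quotient which lifts the $\ell$-dimensional quotient in \eqref{shape}, with weights $(h_{\kappa,i})_{i<\ell}$ and type $\bigoplus_{i<\ell}\tau_i$. The kernel has the complementary weights and type. Both sets of data are separated, so the induction hypothesis applies to both.
\end{proof}

\section{The Galois action on Breuil--Kisin modules}\label{sec:mon}

We have not yet used Theorem \ref{kisin}(3), which plays the role of the monodromy condition. Its consequences are Corollary \ref{cor:crys} and Proposition \ref{prop:three}. In this section $K=\Qp$.

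\subsection{Crystalline lifts}
The next congruence is a weak form of results of Bhatt, Gee and Kisin \cite{BGK}, whose introduction also describes related work of Liu, Gao--Liu and Pham. We include a direct proof of the statement we need.

\begin{lem}\label{lem:sen}
If $\tau$ is trivial and $L=\Qp$, $\pi=p$, then $\{r_i\}_i=\{h_i\}_i$ as multisets modulo $p$.
\end{lem}
\begin{proof}
Choose $g\in G_{\Qp}$ moving $p^{1/p}$, so that $g(u)=[\underline\zeta]u$ for a generator $\underline\zeta$ of $\Zp(1)$. Let $\Phi$ and $X$ be the matrices of $\varphi$ and $g$ in a basis of $\fM$; then $\Phi\,\varphi(X)=X\,g(\Phi)$. Let $\vartheta:\Ainf\to\cO_\C$ be Fontaine's map. Each of $u-p$, $g(u-p)$ and $\mu/\varphi^{-1}(\mu)$ generates $\ker\vartheta$. Hence $\lambda=(u-p)/g(u-p)$ is a unit, and $\lambda-1$ is $u\varphi^{-1}(\mu)$ times a unit. By Theorem \ref{kisin}(3), the matrix $Y=(X-1)/(\lambda-1)$ has entries in $\Ainf\otimes\cO$. We compute its characteristic polynomial over $\ov\F_p\otimes\F$ in two ways.

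Write $\Phi=P\Lambda Q$, where $\Lambda=\mathrm{Diag}((u-p)^{h_i})$ and $P,Q$ are invertible over the localization of $\cO[[u]]$ at $u-p$. In $B_{\mathrm{dR}}\otimes E$ we have
\[
P^{-1}Xg(P)=\Lambda Z\Lambda^{-1}\,\mathrm{Diag}(\lambda^{h_i}),\qquad Z=Q\,\varphi(X)\,g(Q)^{-1}.
\]
Here $\vartheta(g(P))=\vartheta(P)$ and $\vartheta(Z)=1$. So $\Lambda Z\Lambda^{-1}$, which has entries in $B^+_{\mathrm{dR}}\otimes E$, is triangular unipotent modulo $\ker\vartheta$. The eigenvalues of $\vartheta(Y)$ are thus $(\vartheta(\lambda)^{h_i}-1)/(\vartheta(\lambda)-1)$, and they reduce to $h_i$.

Modulo $\varpi$, rescale the $\fe_i$ so that the diagonal entries of $\ov\Phi$ lie in $\F^\times u^{r_i}$. The matrix $\ov X$ is triangular. Its diagonal entries are congruent to $1$ and satisfy $\varphi(X_{ii})=\underline\zeta^{r_i}X_{ii}$, so $X_{ii}=\underline\zeta^{r_i/(p-1)}$. As $\ov\lambda=\underline\zeta^{-1}$, the diagonal entries of $\ov Y$ reduce to $-r_i/(p-1)=r_i$.
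\end{proof}

\begin{cor}\label{cor:crys}
If $\tau$ is trivial and $\mathrm d(h_j-h_i)\le p-2$ for all $i<j$, then $\rho$ is ordinary.
\end{cor}
\begin{proof}
By Lemma \ref{lem:r} we have $r_i\equiv h_i\pmod{p-1}$. Together with Lemma \ref{lem:sen}, this gives \eqref{match} for the new data $N=p(p-1)$, $a_i=(p-1)h_i$, $H_i=h_i$. Write $h_j-h_i=m'p+m''$ with $0\le m''<p$. The least positive residue of $a_i-a_j$ modulo $N$ is $(p-1)(p-m'')$, which exceeds $h_j-h_i$ exactly when $m'+m''\le p-2$. So Lemma \ref{lem:arcs} applies for every $\ell$, and Proposition \ref{prop:split} lifts the whole flag.
\end{proof}

\subsection{Rank three}
We now take the setting of Theorem \ref{theo3}, with $p\ge5$, $\pi=-p$ and $L=\Qp(\mu_p)$.

\begin{prop}\label{prop:three}
If the lift $\rho$ exists, then $\rhobar$ has a peu ramifi\'ee flag with inertial characters $\ov\theta_2,\ov\theta_1,\ov\theta_0$. If the given flag is peu ramifi\'ee and $\rho$ is not ordinary for it, then $\rhobar$ is not exceptional and one of \textup{(a)--(d)} holds.
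\end{prop}

By \eqref{major}, $r=(r_0,r_1,r_2)$ is a permutation of $(0,1,2)$ or equals $(1,1,1)$. The second case needs a lemma, so suppose that $r=(1,1,1)$. Let $\fN$ be the base change of $\ov\fM\otimes\ov\fM(\eps^{-1})^{-1}$ from $\F_p[[u]]$ to $\ov\F_p[[u]]$. It is a lattice in the \'etale $\varphi$-module of $\ov T(1)|_{I_K}$, and its three graded pieces are \'etale. Normalize the valuation of $\C^\flat$ by $\ord(u)=1$, so that $\ord(\underline\zeta-1)=p$. Theorem \ref{kisin} gives
\begin{equation}\label{bounds}
\varphi(\fN)\subset v^{-1}\fN,\qquad(g-1)\fN\subset u^2\cO_{\C^\flat}\otimes\fN\quad(g\in I_L).
\end{equation}
Both bounds pass to the lattice induced on a subquotient of $\ov T(1)|_{I_K}$.

Let $W$ be such a subquotient which is an extension of $\ov\theta_j^{-1}\omega$ by $\ov\theta_i^{-1}\omega$, and suppose that the two graded pieces of its lattice are \'etale. In a suitable basis $\fe,\fe'$ of $\Delta$-eigenvectors we then have $\varphi(\fe)=\fe$ and $\varphi(\fe')=\fe'+\gamma\fe$. Let $d_{ij}\in[1,p-1]$ be congruent to $b_j-b_i$ modulo $p-1$. By $\Delta$-equivariance and \eqref{bounds}, $\gamma$ has either no pole or a pole of order exactly $d_{ij}$. Let $c:I_L\to\F$ be the extension class of $W|_{I_L}$.

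\begin{lem}\label{lem:pole}
If $\gamma$ has no pole, then $c=0$. If $d_{ij}=p-1$, then $\gamma$ has no pole. If $d_{ij}=1$, then $c$ is not tr\`es ramifi\'e.
\end{lem}
\begin{proof}
For $g\in I_L$ write $g\fe'=\fe'+t_g\fe$, so that $u^2$ divides $t_g$. Choose $\xi$ with $\varphi(\xi)-\xi=\gamma$. Then $\fe,\ \fe'-\xi\fe$ is a basis of $W$, so
\[
c(g)=t_g-(g\xi-\xi),\qquad g\gamma-\gamma=\varphi(t_g)-t_g.
\]
Applying $\F_p$-linear forms on $\F$ to these identities, we may assume that $\F=\F_p$.

If $\gamma$ is integral, so is $\xi$. Then $g\xi-\xi$ has positive valuation, and $c(g)=0$. If $\gamma$ has a pole of order $p-1$ and $g$ moves $\pi_L^{1/p}$, then $g\gamma-\gamma$ has valuation $p-(p-1)=1$, which is impossible.

Finally let $\gamma$ have a simple pole. By the first case we may discard its integral part: we get $\xi^p-\xi=\gamma_0/u$ with $\gamma_0\in\ov\F_p^\times$, and $g\xi-\xi\equiv-c(g)$ modulo the maximal ideal. Then $w=1/\xi$ has valuation $1/p$ and
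\[
\gamma_0w^p+uw^{p-1}-u=0,\qquad\ord\bigl(gw-w-c(g)w^2\bigr)>2/p.
\]
Use the equivariant isomorphism $\cO_{\C^\flat}/u^{p-1}\cong\cO_\C/p$, with $\ord(\pi_L)=1$. It turns $w$ into an approximate root of the Eisenstein polynomial $\widetilde\gamma_0X^p+\pi_LX^{p-1}-\pi_L$. There the polynomial has valuation at least $p-1\ge4$ and its derivative has valuation $2-2/p$. Hensel's lemma gives a root $w'$ differing from it by an element of valuation greater than $2$, so $\ord(gw'-w'-c(g)w'^2)>2/p$. If $c\neq0$, the $p$ conjugates of $w'$ correspond bijectively to the values of $c$. Hence $c$ cuts out $L^{\mathrm{ur}}(w')$, whose ramification break is $1$. A tr\`es ramifi\'ee extension is generated by a $p$-th root of a uniformizer, and has break $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Suppose that $r=(1,1,1)$. Then \eqref{match} gives $a_0-a_2\equiv1$, so $d_{02}=1$ and $d_{01}+d_{12}=p$. By Lemma \ref{lem:pole} the given flag is peu ramifi\'ee. The minor $\ov\Phi_{01}\ov\Phi_{12}-\ov\Phi_{02}\ov\Phi_{11}$ is divisible by $v$, hence so is $\ov\Phi_{01}\ov\Phi_{12}$. If both adjacent subquotients had a pole, this product would have valuation $2(p-1)-p<p-1$. So one of them has an \'etale lattice, and $x$ or $z$ is tame. If $a_1\equiv a_2$, then $d_{01}=p-1$, so $x$ is tame and (a) holds. Likewise (b) holds if $a_1\equiv a_0$, and otherwise (d) holds. The adjacent subquotient with \'etale lattice splits on $I_K$, and the lattices induced on its summands are \'etale. This produces a subquotient $W$ as above with $(i,j)=(0,2)$. Its class is $-y$, up to a linear combination of $x$ and $z$. By Lemma \ref{lem:pole}, $\rhobar$ is not exceptional.

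Now let $r$ be a permutation. Proposition \ref{prop:split} gives a full flag $T_1\subset T_2\subset T$, and the jumps of $\ov T_\ell$ are $\{i:r_i<\ell\}$. If $r=(0,1,2)$, then $\rho$ is ordinary, so $\rhobar$ is peu ramifi\'ee. There are five other cases.

If $r=(1,0,2)$, then \eqref{match} gives $a_0-a_1\equiv1$, and $x=0$ in a basis adapted to both flags. So (a) holds. Since $\ov\theta_0=\ov\theta_1$, the lift is ordinary for the new flag, with the same $\theta_i$. That flag is therefore peu ramifi\'ee. It has $y$ as an entry adjacent to the diagonal, so $\rhobar$ is not exceptional. The case $r=(0,2,1)$ is symmetric and gives (b).

If $r=(2,1,0)$, then $a_0-a_2\equiv2$ and the two flags are opposite. So $\rhobar$ is split and (c) holds.

If $r=(1,2,0)$, then $\chibar_2$ is a direct summand, so we may take $y=z=0$. By \eqref{match}, $(a_0-1,a_1-1,a_2+2)$ is congruent to $(a_1,a_2,a_0)$ or to $(a_2,a_0,a_1)$. In both cases the $a_i$ are distinct modulo $p-1$, so $\rhobar$ is peu ramifi\'ee. The first case gives (b) and the second gives (d). The case $r=(2,0,1)$ is symmetric.
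\end{proof}

\section{Potentially crystalline deformation rings}\label{sec:rings}

We now compare $R$ with an ordinary deformation ring and prove the three theorems. We return to a general $K$ and $\tau$.

\subsection{The ordinary deformation ring}
The material before the proof of Theorem \ref{theo1} is a variant of standard arguments; compare \cite[\S2.4.2]{CHT}, \cite[\S3]{GG} and \cite{GHLS}. Suppose that $\rhobar$ is peu ramifi\'ee. Consider lifts of $\rhobar$ together with a stable flag lifting the given one, such that
\begin{itemize}
\item the graded characters $\psi_i$ satisfy $\psi_i|_{I_K}=\theta_i$;
\item the extension of $\psi_i$ by $\psi_{i+1}$ is peu ramifi\'ee whenever $\theta_{i+1}=\eps\theta_i$.
\end{itemize}
These conditions are closed, so the pairs are classified by a complete local Noetherian $R^\Box$-algebra $\Ro$.

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item If $\Ro$ is $\cO$-flat, then $R^\Box\to(\Ro)_{\mathrm{red}}$ factors through $R$, and $\rhobar$ has an ordinary potentially crystalline lift of type $(h,\tau)$.
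\item Suppose that $\Ro$ is formally smooth and that all potentially crystalline lifts of type $(h,\tau)$ are ordinary. Suppose also that the only flag as above on the constant lift over $\F[s]/s^2$ is the constant one; this holds if the $\chibar_i$ are distinct. Then $R\cong\Ro$.
\end{enumerate}
\end{lem}
\begin{proof}
A characteristic zero point of $\Ro$ is potentially semistable of type $(h,\tau)$ by \cite[Lemma 3.1.4]{GG}. The $\psi_i$ have distinct slopes, so the Weil representation is the sum of those of the $\psi_i$. Comparing slopes and types, the monodromy operator can link $i<j$ only if $\theta_j=\eps\theta_i$. Then $j=i+1$, and this component vanishes because the extension is peu ramifi\'ee. This proves (1).

In (2), the condition on flags says that the tangent space of $\Ro$ injects into that of $R^\Box$, so $R\to\Ro$ is surjective. Every characteristic zero point of $R$ factors through $\Ro$, and $R$ is reduced and flat, so the map is injective.
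\end{proof}

\begin{lem}\label{lem:smooth}
Suppose that for all $i<j$,
\begin{equation}\label{H}
\chibar_j=\ov\eps\,\chibar_i\ \Longrightarrow\ \theta_j=\eps\theta_i.
\end{equation}
Then $\Ro$ is formally smooth.
\end{lem}
\begin{proof}
The flag variety is smooth, so it suffices to lift upper triangular representations along a small surjection with kernel $J$. Lift the $\psi_i$, and then the other entries in order of distance from the diagonal. The obstruction for the entry linking $i<j$ lies in $H^2(G_K,\chibar_j\chibar_i^{-1})\otimes J$. If $\theta_j\ne\eps\theta_i$, this group vanishes by \eqref{H} and duality. If $\theta_j=\eps\theta_i$, then $j=i+1$, and the entry is a peu ramifi\'e cocycle. It lifts to another such by right exactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
All lifts are ordinary by Theorem \ref{thm:ord}, so $R=0$ unless $\rhobar$ is peu ramifi\'ee. Assume that it is. Given $i<j$, Definition \ref{def:sep} provides $\sigma$ at which this pair is not nested. Then $\ov\theta_j/\ov\theta_i=\omega_\sigma^{b}$ with
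\[
e\tfrac{q-1}{p-1}\le H_j-H_i\le b\le q-2.
\]
In particular $\chibar_i\ne\chibar_j$. As $\ov\eps|_{I_K}=\omega_\sigma^{e(q-1)/(p-1)}$, the equality $\ov\theta_j=\ov\eps\,\ov\theta_i$ forces the first two inequalities to be equalities. That means $h_{\kappa,j}-h_{\kappa,i}=1$ for all $\kappa$, and $\tau_i=\tau_j$. So \eqref{H} holds, and Lemmas \ref{lem:smooth} and \ref{lem:compare} apply.
\end{proof}

\subsection{Obstructions to formal smoothness}
We use two tools: restriction to a Levi subgroup, and a count of Serre weights.

\begin{lem}\label{lem:levi}
Suppose that $\rhobar=\rhobar_1\oplus\rhobar_2$, that $R$ is formally smooth, and that $\rho_1\oplus\rho_2$ is a point of $R$. Then the first block has the same weights and type at all block diagonal points of $R$. The deformation ring $R_1$ of $\rhobar_1$ with these weights and type is formally smooth.
\end{lem}
\begin{proof}
Let $\zeta\ne1$ be a root of unity of order prime to $p$. Conjugation by the block matrix $\mathrm{Diag}(\zeta,1)$ acts on $R$, and we may choose coordinates of $R$ which are eigenvectors. The fixed locus is the block diagonal locus, so the quotient $R'$ of $R$ defining it is formally smooth. The first block has finitely many possible weights and types, each defining a closed condition. Since $R'$ is a domain, only one occurs. Taking the first block, and taking the sum with $\rho_2$, give maps $R_1\to R'\to R_1$ whose composite is the identity. A retract of a formally smooth ring is formally smooth.
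\end{proof}

Let $V(h,\tau)$ be the tensor product of the algebraic representation of highest weight $(h_{\kappa,n-1}-(n-1),\dots,h_{\kappa,0})_\kappa$ and the potentially crystalline type of $\GL_n(\cO_K)$ attached to $\tau$. Let $\ov V(h,\tau)$ be its reduction in the Grothendieck group, which we order by effectivity. Call a class \emph{good} if it is at least $\ov V(h',\tau')$ for some regular $(h',\tau')$ in which $\rhobar$ has a potentially diagonalizable lift. Upper triangular potentially crystalline lifts are potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}.

\begin{lem}\label{lem:patch}
Suppose that $p\nmid2n$, and that $\rhobar$ has a potentially diagonalizable lift of some regular type whose deformation ring is formally smooth. If $\ov V(h,\tau)$ is at least the sum of two good classes, then $R$ is not formally smooth.
\end{lem}
\begin{proof}
Under these hypotheses, \cite[Proposition 6.2.4]{LLLM2} provides a weak minimal potentially diagonalizable patching functor $M_\infty$ (see \cite[\S6.2]{LLLM2}). This is an exact functor with the following properties. Its value on a lattice in $V(h,\tau)$ is maximal Cohen--Macaulay, of generic rank at most one, over a power series ring $R_\infty$ over $R$. Its value on a Jordan--H\"older factor of $\ov V(h,\tau)$ is zero or maximal Cohen--Macaulay over $R_\infty/\varpi$. It is non-zero on a lattice in $V(h',\tau')$ if $\rhobar$ has a potentially diagonalizable lift of that type.

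If $R$ is formally smooth, then $R_\infty/\varpi$ is a domain. Counting ranks over it, $M_\infty$ is non-zero on at most one factor of $\ov V(h,\tau)$, counted with multiplicity. But each good class contains such a factor.
\end{proof}

\begin{prop}\label{prop:two}
Let $n=2$, $\rhobar=\chibar_1\oplus\chibar_0$ and $m_\kappa=h_{\kappa,1}-h_{\kappa,0}$. For a tuple $s$ put $\omega^s=\prod_\kappa\omega_{\ov\kappa}^{s_\kappa}$. Then $R$ is not formally smooth in each of the following cases, where $p$ is odd except in \textup{(1)}:
\begin{enumerate}
\item $\ov\tau_0/\ov\tau_1=\omega^s$ with $s\ne0$ and all $s_\kappa\in\{0,m_\kappa\}$;
\item $\tau$ is tame, $\tau_0\ne\tau_1$, and $\ov\tau_0/\ov\tau_1=\omega^s$ with $0\le s_\kappa\le m_\kappa$;
\item $K=\Qp$ and $\tau_0/\tau_1$ is wildly ramified;
\item $\tau_0=\tau_1$, all $m_\kappa$ equal $m$, and $e(m-1)<p-1\le em$;
\item $K=\Qp$, $\tau_0=\tau_1$ and $\mathrm d(m)\ge p-1$;
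\item $K=\Qp$, $\tau_0=\tau_1$, $m=p$ and $\chibar_1=\omega\chibar_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $R$ is formally smooth. There is a diagonal lift with inertial characters $\theta_1,\theta_0$, so Lemma \ref{lem:patch} applies when $p$ is odd.

(1) There is a second diagonal lift, in which $\chibar_0$ and $\chibar_1$ lift with inertial characters $\tau_1\prod\chi_\kappa^{h_{\kappa,0}+s_\kappa}$ and $\tau_0\prod\chi_\kappa^{h_{\kappa,1}-s_\kappa}$. This contradicts Lemma \ref{lem:levi}.

For the next cases let $I(\alpha,\beta)$ be the class of the mod $p$ principal series of $\GL_2(k)$, and put $I_t=I(\ov\theta_0\omega^t,\ov\theta_1\ov\eps^{-1}\omega^{-t})$. We have $I(\alpha,\beta)\ge\ov V((0,1),\widetilde\alpha\oplus\widetilde\beta)$. Using diagonal lifts of weights $(0,1)$, we see that $I_t$ is good if $\omega^{t+\delta}\in\{1,\ov\theta_1/\ov\theta_0\}$ for some tuple $\delta$ with entries in $\{0,1\}$. In particular $I_0$ is good. By the tensor identity, the product of $I(\ov\tau_0,\ov\tau_1)$ with the algebraic factor of $\ov V(h,\tau)$ is $\sum_{0\le t_\kappa<m_\kappa}I_t$.

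(2) Here $\ov V(h,\tau)=\sum I_t$ and $\ov\theta_1/\ov\theta_0=\omega^{m-s}$. So $I_t$ is good for $t_\kappa=\min(m_\kappa-s_\kappa,m_\kappa-1)$. By (1) we may assume that $0<s_\kappa<m_\kappa$ for some $\kappa$, and then $t\ne0$.

(3) The smooth type is induced from $\tau_0\otimes\tau_1$ on $\Gamma_0(p^c)$, where $c\ge2$ is the conductor exponent of $\tau_0/\tau_1$. The Teichm\"uller diagonal torus has at least two orbits on $\Gamma_0(p)/\Gamma_0(p^c)$. So the reduction of the type is at least $2I(\ov\tau_0,\ov\tau_1)$, and $\ov V(h,\tau)\ge2I_0$.

In the remaining cases we twist so that $\tau$ is trivial and $h_{\kappa,0}=0$.

(4) Put $b=em-(p-1)\in[0,e-1]$. Since $\prod_\sigma\omega_\sigma^{p-1}=1$, case (1) applies if $m=1$ or $b=0$. Otherwise $e,m\ge2$. With $l=e(m-1)$, the Clebsch--Gordan formula gives
\[
\ov V(h,\tau)\ge\bigotimes_\sigma\Sym^l+\bigotimes_\sigma(\det\otimes\,\Sym^{l-2}).
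\]
The two terms correspond to crystalline weights $(0,l+1)$, respectively $(1,l)$, at one $\kappa$ above each $\sigma$, and $(0,1)$ at the other $\kappa$. Both admit diagonal lifts. For the first, lift $\chibar_0$ with weights $0$. For the second, lift $\chibar_1$ with weights summing to $b$ above each $\sigma$; those of the lift of $\chibar_0$ then sum to $p-1$.

(5) By (1) we may assume that $m\equiv b\pmod{p-1}$ with $1\le b\le p-2$. Write $m=m'p+m''$ as before. Then $m'+m''\ge p-1+b$, so $m'\ge b$ and $m\ge pb+p-1\ge(p+1)b+1$. For $l\geq p+1$, evaluation of polynomials on $\F_p^2\smallsetminus0$ gives the classical relation $\Sym^l=I(1,\omega^l)+\det\otimes\,\Sym^{l-p-1}$. Applying it $b$ times,
\[
\Sym^{m-1}\ge I_0+{\det}^b\otimes\Sym^{m-1-b(p+1)}.
\]
The last term corresponds to crystalline weights $(b,m-bp)\equiv(m,0)\pmod{p-1}$, so it is good.

(6) Twist so that $\rhobar=\omega\oplus1$. Let $\psi$ be $\eps^p$, or its twist by the unramified character with value $1+p$ on Frobenius. The image of $H^1(G_{\Qp},\Zp(\psi))$ in the plane $H^1(G_{\Qp},\F_p(1))$ is non-zero. It is orthogonal to $(\psi\eps^{-1}-1)/p\in\Hom(G_{\Qp},\F_p)$, since cup product with this class is the obstruction to lifting modulo $p^2$. The two choices of $\psi$ give independent classes, so the two images span the plane. For a cocycle $c$ valued in $\Zp(\psi)$, the family $\left(\begin{smallmatrix}\psi&sc\\0&1\end{smallmatrix}\right)$ over $\cO[[s]]$ factors through $R$, as in Lemma \ref{lem:compare}. So the tangent space of $R$ contains the three-dimensional space of upper right cocycles. It also contains two unramified diagonal directions and the lower left coboundary. This gives dimension at least $6$, whereas $R$ has relative dimension $5$.
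\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Assume (iii). In the separated case, (i) is Theorem \ref{theo1}. In the scalar case we have $h_j-h_i\equiv\mathrm d(h_j-h_i)\pmod{p-1}$. So the $\chibar_i$ are distinct, and $\ov\theta_j=\omega\ov\theta_i$ only if $h_j-h_i\in\{1,p\}$. Thus \eqref{H} holds, and (i) follows from Corollary \ref{cor:crys} and Lemmas \ref{lem:compare} and \ref{lem:smooth}. Clearly (i) implies (ii).

Suppose that (iii) fails, so that $n\ge2$. By Lemma \ref{lem:levi}, it suffices to find a pair of indices to which Proposition \ref{prop:two} applies.

\emph{Case} (I). If $p=2$, then (1) applies to any pair. Let $p$ be odd. By (3) we may assume that $\tau$ is tame, and by (5) and (6) that it is not scalar. Some pair $i<j$ is nested, and by (2) we need a nested pair with distinct characters. So suppose that $\tau_i=\tau_j$, which forces $h_j-h_i\ge p-1$. Choose $l$ with $\tau_l\neq\tau_i$, and normalize $a_i=a_j=0<a_l<p-1$. If $a_l\le h_j-h_l$, then $(l,j)$ is nested. Otherwise $p-1-a_l<h_l-h_i$, and $(i,l)$ is nested.

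\emph{Case} (II). Some pair $i<j$ is nested at every $\sigma$. This is clear if $f=1$, or if Definition \ref{def:sep} fails with $j_0=i_0+1$. If it fails for $(i_0,j_0)=(0,2)$, then at each $\sigma$ either $(0,2)$ is nested, or $(0,1)$ and $(1,2)$ both are. Adding the congruences, $(0,2)$ is nested in the second case too.

Suppose that $e(n-1)\ge p-1$. Let $m$ be minimal with $em\ge p-1$, and use the pair $(0,m)$ instead. Every character of $k^\times$ is $\omega^s$ for some $s\ne0$ with $0\le s_\kappa\le m$. So (1) applies if $m=1$, which includes $p=2$. Otherwise (2) or (4) applies.

Suppose that $e(n-1)<p-1$, and put $m=j-i$. For each $\sigma$ we have $\ov\tau_i/\ov\tau_j=\omega_\sigma^{s(\sigma)}$ with $1\le s(\sigma)\le em\frac{q-1}{p-1}<q-1$. Hence $\tau_i\ne\tau_j$, and the top base $p$ digit of $s(\sigma)$ is at most $em$. Changing $\sigma$ permutes the $f$ digits cyclically, so all of them are at most $em$. Thus (2) applies.
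\end{proof}

\subsection{Dimension three}
Let $K=\Qp$, $p\ge5$ and $n=3$. We must now allow \eqref{H} to fail at the corner.

\begin{lem}\label{lem:corner}
Let $\rhobar$ as in \eqref{shape3} be peu ramifi\'ee, for any regular weights, and suppose that \eqref{H} holds for the pairs $(0,1)$ and $(1,2)$. Then $\Ro$ is $\cO$-flat. It is formally smooth unless $\chibar_2=\omega\chibar_0$, both $x$ and $z$ are tame, and $y|_{I_L}$ is not tr\`es ramifi\'e.
\end{lem}
\begin{proof}
By Lemma \ref{lem:smooth} we may assume that $\chibar_2=\omega\chibar_0$. Along a small surjection with kernel $J$, all entries but the corner lift as before. Their lifts form a torsor under $\mathfrak t\otimes J$, for a fixed tangent space $\mathfrak t$. The obstruction for the corner lies in $H^2(G_{\Qp},\omega)\otimes J\cong J$, and varies with the choice of lifts through a linear form $\delta$ on $\mathfrak t$. If $\delta\ne0$, then $\Ro$ is formally smooth.

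Call cocycles $x',z'$ admissible if they are peu ramifi\'es where this is required. Changing the adjacent entries by them gives $\delta=\pm(z'\cup x+z\cup x')$. The annihilator of the admissible $z'$ consists of unramified classes, so $\delta\neq0$ if $x$ is not tame. The same holds for $z$. If both are tame, one of the two classes vanishes, because $\chibar_2\ne\chibar_0$. By duality we may take $z=0$, so that $y$ is a cocycle. Twisting $\psi_2$ by a non-zero unramified class $\nu$ gives $\delta=\pm\nu\cup y$, which is non-zero if $y$ is tr\`es ramifi\'e.

Finally suppose that $\delta=0$. Then the obstruction is independent of choices and lies in a one-dimensional space, so a minimal presentation of $\Ro$ over $\cO$ has at most one relation. At most one of $x',z'$ is constrained, so duality gives admissible cocycles with $z'\cup x'\ne0$. The entries $x+sx'$ and $z+sz'$, with constant diagonal, extend to a point over $\F[s]/s^2$. Its obstruction modulo $s^3$ is $\pm z'\cup x'\neq0$. So the relation is non-zero modulo $\varpi$, and $\Ro$ is flat.
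\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
In weights $(0,1,2)$, condition \eqref{H} always holds for adjacent pairs. So the criterion for $R\ne0$ follows from Proposition \ref{prop:three} and Lemmas \ref{lem:corner} and \ref{lem:compare}. Assume from now on that $\rhobar$ is peu ramifi\'ee.

\emph{Smoothness.} Suppose that $\rhobar$ is exceptional, or that none of (a)--(d) holds. We check the hypotheses of Lemma \ref{lem:compare}(2). All lifts are ordinary by Proposition \ref{prop:three}. If $\chibar_2=\omega\chibar_0$ and $x,z$ are tame, then one of (a), (b), (d) holds, so $\rhobar$ is exceptional. Hence $\Ro$ is formally smooth by Lemma \ref{lem:corner}.

A flag over $\F[s]/s^2$ is the translate of the constant flag by $1+sB$, with $B$ strictly lower triangular. On $I_L$ we have
\[
B=\begin{pmatrix}0&0&0\\\alpha&0&0\\\gamma&\beta&0\end{pmatrix},\qquad
[\rhobar,B]=\begin{pmatrix}\alpha z+\gamma y&\beta y&0\\\gamma x&\beta x-\alpha z&-\alpha y\\0&-\gamma z&-\gamma y-\beta x\end{pmatrix}.
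\]
If the flag defines a point of $\Ro$, the commutator is upper triangular on $G_{\Qp}$ and strictly upper triangular on $I_L$. If $\gamma\ne0$, then $\chibar_2=\chibar_0$ and $x,y,z$ are tame. So (c) holds and $\rhobar$ is not exceptional, a contradiction. If $\gamma=0$ and $\beta\ne0$, then $\chibar_1=\chibar_0$ and $x$ is tame. So (a) holds, $\rhobar$ is exceptional, and $a_1\equiv a_2$. But then the new entry $z+s\beta y$ is not peu ramifi\'ee. Thus $\beta=0$, and likewise $\alpha=0$. Hence $R\cong\Ro$.

For the converse, suppose that $\rhobar$ is not exceptional and that $R$ is formally smooth. We rule out (a)--(d). The duality $\rho\mapsto\rho^\vee\otimes\eps^2$ exchanges $x$ with $z$, and (a) with (b).

\emph{Cases \textup{(a)--(c)}.} We exploit two competing Frobenius eigenvalues, a phenomenon familiar for $\GL_2$ (see \cite{Sno}). By \cite[Theorem 2.5.5]{Ki2}, the modules $D$ of Theorem \ref{kisin} are the fibers of a projective $R[1/p]$-module with Frobenius. The trace $t$ of Frobenius is integral at every point. Since $R$ is a power series ring, $t\in R$. Let $\Fr\in G_L$ be an arithmetic Frobenius element with $\eps(\Fr)=1$. For any peu ramifi\'ee flag on $\rhobar$ with the given $\theta_i$, the ring $\Ro$ is flat, and $t$ maps to $\sum_ip^i\psi_i(\Fr)$ in $(\Ro)_{\mathrm{red}}$. So at a point of any of these rings with values in $\F[[s]]$, the element $\psi_0(\Fr)$ depends only on the representation, and not on the flag.

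In case (a), the two-dimensional quotient of $\rhobar$ is $\omega^{a_0}\otimes\ov U$ with $\ov U$ unramified. In case (c), we may assume that (a) fails, and then $\rhobar=\chibar_1\oplus(\omega^{a_0}\otimes\ov U)$ with $\ov U$ unramified. Let $\Fr$ act on $\ov U$ by $\left(\begin{smallmatrix}\alpha&c\\0&\beta\end{smallmatrix}\right)$, and let $U$ be the unramified lift over $\F[[s]]$ on which it acts by $\left(\begin{smallmatrix}\alpha+s&c\\0&\beta\end{smallmatrix}\right)$. It has two stable saturated lines, and $\Fr$ acts on the quotients by $\beta$ and by $\alpha+s$.

In case (c), consider $\chibar_1\oplus(\omega^{a_0}\otimes U)$. In case (a), lift $\rhobar$ to an extension of $\omega^{a_0}\otimes U$ by $\chibar_2$. If $a_1\not\equiv a_2$, this is possible because the relevant $H^2$ vanishes. If $a_1\equiv a_2$, the class $(z,y)$ is peu ramifi\'ee since $\rhobar$ is not exceptional, and we choose a peu ramifi\'ee lift. In every case the two lines give two flags satisfying the conditions which define $\Ro$, with different values of $\psi_0(\Fr)$. This is a contradiction.

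\emph{Case \textup{(d)}.} After dualizing and twisting, $z$ is tame and $(a_2,a_1,a_0)=(p-2,b,0)$ with $1\le b\le p-3$. Then $\chibar_1\neq\chibar_2$, so we may take $z=0$. The flag with graded pieces $\chibar_1,\chibar_2,\chibar_0$ has the form \eqref{shape} for the crystalline weights $(0,1,b+1)$. It is peu ramifi\'ee because $\rhobar$ is not exceptional. By Theorem \ref{theo1} the corresponding ring is formally smooth with ordinary points, so Lemma \ref{lem:patch} applies. By Lemmas \ref{lem:corner} and \ref{lem:compare}, the original flag gives an ordinary crystalline lift of weights $(0,b+1,p)$. So the classes of the Weyl modules $W(b-1,0,0)$ and $W(p-2,b,0)$ are good.

The class $\ov V(h,\tau)$ is that of a principal series of $\GL_3(\F_p)$. By Jantzen's formula \cite[Theorem 5.2]{Her} it is a sum of six Weyl modules with restricted highest weights, one for each ordering of the three characters. Two of these are $W(p-2,b,0)$ and $W(p-2,0,b-p+1)$. The last weight lies in the upper alcove, so that module has the irreducible module $W(b-1,0,0)$ as a constituent \cite[Proposition 3.18]{Her}. This contradicts Lemma \ref{lem:patch}.
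\end{proof}

\end{document}
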